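\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Sal}{Sal}

\title[A Chern Form Inequality for Hyperk\"ahler Sixfolds]
{A Chern Form Inequality and the Second Betti Number\\of Hyperk\"ahler Sixfolds}
\author{Claude}
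\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact irreducible hyperk\"ahler manifold of complex dimension six. We give a short proof of the sharp bound $b_2(X)\le 23$ of Fu, Wang, Wang and Zheng. The new ingredient is a pointwise positivity property of the Chern form $2c_2^2-3c_4$, which follows from two applications of the Cauchy--Schwarz inequality and implies $\int_X\sqrt{\td_X}\ge 13/32$. One estimate on the Looijenga--Lunts--Verbitsky decomposition then excludes all values $b_2(X)\ge 24$ at once.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

An \emph{IHS sixfold}, or compact irreducible hyperk\"ahler sixfold, is a simply connected compact K\"ahler manifold $X$ of complex dimension six such that $H^0(X,\Omega_X^2)=\C\sigma$ for an everywhere nondegenerate form $\sigma$. We write $b_j$, $h^{p,q}$ and $c_j$ for its Betti numbers, Hodge numbers and Chern classes. The known examples are the deformations of $\mathrm{K3}^{[3]}$, $\mathrm{Kum}_3$ and $\mathrm{OG6}$, for which $b_2$ equals $23$, $7$ and $8$.

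Two classical results restrict the Betti numbers. One is Salamon's relation~\cite[Theorem~4.1]{Salamon}, which for sixfolds reads
\begin{equation}\label{eq:salamon}
  b_6-6b_4+16b_3=30b_2+70.
\end{equation}
The other is the action of the Looijenga--Lunts--Verbitsky (LLV) algebra $\so(b_2+2,\C)$ on $H^*(X,\C)$~\cite{LL,Verbitsky}.

For fourfolds, the bound $b_2\le23$ is due to Guan~\cite{Guan}. For sixfolds, Sawon~\cite{Sawon6} and Kim--Laza~\cite{KL} derived it from~\eqref{eq:salamon} under a hypothesis on the LLV summands. Fu, Wang, Wang and Zheng~\cite[Theorem~1.1]{FWWZ} removed the hypothesis. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[Fu--Wang--Wang--Zheng]\label{thm:main}
Every IHS sixfold $X$ satisfies
\[
  3\le b_2(X)\le 23,
\]
and $b_2(X)=23$ when $X$ is of $\mathrm{K3}^{[3]}$ deformation type.
\end{theorem}

We deduce it from the following inequality, which appears to be new. As in~\cite{FWWZ}, put
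\[
  R=5760\int_X\sqrt{\td_X}.
\]

\begin{theorem}\label{thm:chern}
Let $X$ be an IHS sixfold.
\begin{enumerate}
  \item[\textup{(i)}] The Chern forms of any Ricci-flat K\"ahler metric on $X$ satisfy
  \[
    (2c_2^2-3c_4)\wedge\sigma\wedge\bar\sigma\ge0
  \]
  at every point.
  \item[\textup{(ii)}] We have $R\ge2340$, that is, $\int_X\sqrt{\td_X}\ge13/32$.
\end{enumerate}
\end{theorem}

The proof in~\cite{FWWZ}, the only earlier one known to us, starts from sign conditions on two Segre forms, one of which gives $R\ge1440$. A study of the integer LLV multiplicities at $b_2=24,25,26$ then leaves the case $b_2=24$, $2077\le R\le2170$. That case takes a separate geometric argument on the projectivized cotangent bundle of a very general deformation, using trianalytic subvarieties, Guan's theorem, results of Anella--H\"oring, the Demailly--P\u{a}un criterion and the Hodge--Riemann relations. Since $2340>2170$, Theorem~\ref{thm:chern} makes all of that geometry unnecessary. It also removes the need for the Segre inequalities and for solving for the multiplicities.

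To prove Theorem~\ref{thm:chern}, we regard the curvature at a point as a linear map $E\to\Sym^3E$, where $E$ is the holomorphic tangent space. The singular value decomposition of this map writes the form in (i) as a sum of three terms, each depending on two orthogonal cubic tensors. A polynomial identity splits each term into three nonnegative pieces. To prove Theorem~\ref{thm:main}, we observe that for $b_2\ge24$ Salamon's relation forces a large exterior power to occur in the LLV decomposition, and that such a summand pushes $R$ below $2340$.

\medskip
\noindent\textbf{Sources of the method.}
The plan of playing a curvature bound for $R$ against the LLV decomposition is that of~\cite{FWWZ}, which builds on~\cite{Sawon6,KL,GKLR}. The calculation of Fujiki constants in Section~\ref{sec:chern}, the two lemmas of Section~\ref{sec:llv} and the use of the AM--GM inequality in Section~\ref{sec:exclusion} are adapted from~\cite{FWWZ}. We prove them in the form we need, and no result of that paper is assumed. The description of the curvature by cubic tensors comes from Rozansky--Witten theory~\cite{RW,Kapranov,HS}. Sawon~\cite{SawonTop} proposed looking for pointwise algebraic proofs of sign conditions in that theory. His conjecture would give $R>2880$ (see also~\cite{BS}), which we neither prove nor need. The elementary inequality~\eqref{eq:bessel} is also the one behind the Breuer--Hall positive map~\cite{Breuer,Hall}.

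\medskip
\noindent\textbf{Recent related work.}
Fu, Wang and Zheng~\cite{FWZlinear,FWZhigh} have since obtained bounds on $b_2$ in higher dimensions from Lagrangian fibrations, relying on recent preprints about the SYZ conjecture and the base of such a fibration. Sixfolds with $b_2=23$ are the subject of~\cite{K33}. Our argument is independent of these works.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:cubic} contains the linear algebra, and Section~\ref{sec:chern} derives Theorem~\ref{thm:chern} from it. Section~\ref{sec:llv} lists the LLV summands and computes their effect on $R$. Section~\ref{sec:exclusion} proves Theorem~\ref{thm:main}.

\section{An Inequality for Cubic Tensors}\label{sec:cubic}

This section is pure linear algebra. Its outcome is Proposition~\ref{prop:cubic}.

Let $E$ be a complex vector space of dimension six, with a Hermitian inner product (linear in the first variable), a complex symplectic form $\varepsilon$, and an antilinear map $J$ such that
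\begin{equation}\label{eq:quaternionic}
  J^2=-1,\qquad \langle a,b\rangle=\varepsilon(a,Jb).
\end{equation}
Then $\varepsilon(Ja,Jb)=\overline{\varepsilon(a,b)}$, the map $J$ is antiunitary, and $Ja\perp a$. We extend $\varepsilon$, $J$ and the inner product factor by factor to $E^{\otimes3}$. The relations~\eqref{eq:quaternionic} remain valid on the subspace $\Sym^3E$, which is spanned by the cubes $v^3=v\otimes v\otimes v$.

For $v_1,\dots,v_4\in E$, write $\varepsilon_{ij}=\varepsilon(v_i,v_j)$ and
\begin{equation}\label{eq:xyz}
  x=\varepsilon_{12}\varepsilon_{34},\qquad
  y=\varepsilon_{13}\varepsilon_{42},\qquad
  z=\varepsilon_{14}\varepsilon_{23}.
\end{equation}
The Pfaffian of $(\varepsilon_{ij})$ is $\Pf(v_1,\dots,v_4)=x+y+z$. Since $b$ and $Jb$ are orthogonal and of equal length, Cauchy--Schwarz in the form of Bessel's inequality gives
\begin{equation}\label{eq:bessel}
  \Pf(a,Ja,b,Jb)=|a|^2|b|^2-|\langle a,Jb\rangle|^2-|\langle a,b\rangle|^2\ge0.
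\end{equation}

A homogeneous cubic polynomial $F(x,y,z)$ has degree three in each $v_i$. Hence there is a unique $4$-linear form $[F]$ on $\Sym^3E$ with $[F](v_1^3,\dots,v_4^3)=F(x,y,z)$. For $u,w\in\Sym^3E$ we abbreviate
\[
  [F]_{u,w}=[F](u,Ju,w,Jw).
\]

\begin{lemma}\label{lem:average}
Let $F=(x+y+z)(x^2-2xy-2xz+2yz)$. Then $[F]_{u,w}\ge0$ for all $u,w\in\Sym^3E$.
\end{lemma}
\begin{proof}
For $g\in E$, define linear maps $A_g,B_g\colon\Sym^3E\to E$ by
\[
  A_g(v^3)=\varepsilon(v,g)\,\varepsilon(v,Jg)\,v,\qquad B_g(v^3)=\varepsilon(v,g)^2\,v.
\]
They satisfy $JA_g=-A_gJ$ and $JB_g=B_{Jg}J$. By~\eqref{eq:bessel}, the $4$-linear form
\[
  \Psi_g(u_1,u_2,u_3,u_4)=-\Pf(A_gu_1,\,A_gu_2,\,B_gu_3,\,B_{Jg}u_4)
\]
is therefore nonnegative at $(u,Ju,w,Jw)$. It is enough to show that the mean of $\Psi_g$ over a standard complex Gaussian vector $g$ equals $2[F]$, and this can be tested on cubes.

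Put $\ell_i=\varepsilon(v_i,g)$ and $m_i=\varepsilon(v_i,Jg)=\langle v_i,g\rangle$. Then
\[
  \Psi_g(v_1^3,\dots,v_4^3)=-(x+y+z)\,\ell_1\ell_2\ell_3^2\,m_1m_2m_4^2 .
\]
The $\ell_i$ are linear in $g$, the $m_j$ are antilinear, and $\ell_im_j$ has mean $\varepsilon_{ij}$. By Wick's formula, the mean of $\ell_1\ell_2\ell_3^2m_1m_2m_4^2$ is a permanent. Expanding it along the first two rows, we find
\[
  \per\begin{pmatrix}
    0&\varepsilon_{12}&\varepsilon_{14}&\varepsilon_{14}\\
    \varepsilon_{21}&0&\varepsilon_{24}&\varepsilon_{24}\\
    \varepsilon_{31}&\varepsilon_{32}&\varepsilon_{34}&\varepsilon_{34}\\
    \varepsilon_{31}&\varepsilon_{32}&\varepsilon_{34}&\varepsilon_{34}
  \end{pmatrix}
  =-2x^2+4xy+4xz-4yz,
\]
as required.
\end{proof}

The next lemma is a symplectic counterpart of the familiar bound for the trace-free Ricci tensor by the full curvature tensor. Its constants depend on $\dim E=6$.

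\begin{lemma}\label{lem:trace}
Let $G=(x+y+z)(y^2-4xy-4yz)$. If $u,w\in\Sym^3E$ and $\varepsilon(u,w)=0$, then $[G]_{u,w}\ge0$.
\end{lemma}
\begin{proof}
Give $\Lambda^kE$ the inner product $\langle a_1\wedge\dots\wedge a_k,b_1\wedge\dots\wedge b_k\rangle=\det(\langle a_i,b_j\rangle)$. Let $K\in\Lambda^2E\otimes\Lambda^2E$ and $P\in\Lambda^2E$ be the images of $u\otimes w$ under the linear maps
\[
  a^3\otimes b^3\longmapsto\varepsilon(a,b)\,(a\wedge b)\otimes(a\wedge b),
  \qquad
  a^3\otimes b^3\longmapsto\varepsilon(a,b)^2\,a\wedge b .
\]
At $(v_1,\dots,v_4)=(a,Ja',b,Jb')$ we have
\[
  x+z=\langle a\wedge b,a'\wedge b'\rangle,\qquad -y=\varepsilon(a,b)\,\overline{\varepsilon(a',b')}.
\]
Since $G=-4y(x+z)^2-3y^2(x+z)+y^3$, writing $u$ and $w$ as sums of cubes gives
\[
  [G]_{u,w}=4|K|^2-3|P|^2-|\varepsilon(u,w)|^2=4|K|^2-3|P|^2 .
\]

Let $\eta=\sum_{i=1}^3e_i\wedge Je_i$, where $e_1,Je_1,e_2,Je_2,e_3,Je_3$ is an orthonormal basis. Then $|\eta|^2=3$ and $\langle a\wedge b,\eta\rangle=\varepsilon(a,b)$, so $\langle P,\eta\rangle=\varepsilon(u,w)=0$. The operator $L=\eta\wedge{}$ satisfies the Lefschetz identity $L^*L-LL^*=3-k$ on $\Lambda^kE$. As $L^*P=0$, it follows that $|\eta\wedge P|=|P|$.

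Let $\mu\colon\Lambda^2E\otimes\Lambda^2E\to\Lambda^4E$ be the wedge product. We have $\mu K=0$, because $(a\wedge b)\wedge(a\wedge b)=0$, and $\mu\mu^*=\binom42=6$. The tensor $T=\eta\otimes P+P\otimes\eta$ satisfies
\[
  \langle K,T\rangle=2|P|^2,\qquad |T|^2=6|P|^2,\qquad |\mu T|^2=4|P|^2 .
\]
Its orthogonal projection $T_0$ to $\ker\mu$ has $|T_0|^2=|T|^2-\frac16|\mu T|^2=\frac{16}3|P|^2$. By Cauchy--Schwarz,
\[
  4|P|^4=|\langle K,T_0\rangle|^2\le\tfrac{16}3|K|^2|P|^2,
\]
and so $3|P|^2\le4|K|^2$.
\end{proof}

\begin{proposition}\label{prop:cubic}
Let $\Phi=(x+y+z)\bigl(x^2+y^2+z^2-6(xy+yz+zx)\bigr)$. If $u\in\Sym^3E$ is orthogonal to $w$ and to $Jw$, then $[\Phi]_{u,w}\ge0$.
\end{proposition}
\begin{proof}
Adding the quadratic factors shows that
\[
  \Phi=F(x,y,z)+G(x,y,z)+G(x,z,y).
\]
Exchanging $v_3$ and $v_4$ turns $(x,y,z)$ into $(-x,-z,-y)$. Since $J^2w=-w$, this gives $[G(x,z,y)]_{u,w}=[G]_{u,Jw}$. Thus
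\[
  [\Phi]_{u,w}=[F]_{u,w}+[G]_{u,w}+[G]_{u,Jw}.
\]
The hypothesis says that $\varepsilon(u,Jw)=\varepsilon(u,w)=0$, so all three terms are nonnegative by Lemmas~\ref{lem:average} and~\ref{lem:trace}.
\end{proof}

\section{Chern Forms and Fujiki Constants}\label{sec:chern}

We now identify $\Phi$ with the Chern form $2c_2^2-3c_4$, and then integrate.

Let $X$ be an IHS sixfold with a Ricci-flat K\"ahler metric, which exists by Yau's theorem. The form $\sigma$ is parallel and the holonomy group is $\mathrm{Sp}(3)$~\cite{Beauville}. After multiplying $\sigma$ by a positive constant, we may assume that at each point $p$ the space $E=T^{1,0}_pX$ and the form $\varepsilon=\sigma_p$ satisfy~\eqref{eq:quaternionic} for some $J$.

\begin{proof}[Proof of Theorem~\ref{thm:chern}\textup{(i)}]
Let $\Theta\in\Lambda^{1,1}\otimes\End E$ be the curvature at $p$, and consider the complex $4$-linear form
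\[
  W(a,b,c,d)=\varepsilon\bigl(\Theta(a,\overline{Jd})b,\,c\bigr)
  =-\bigl\langle\Theta(a,\overline{Jd})b,\,Jc\bigr\rangle .
\]
By the symmetries of a K\"ahler curvature tensor, $W$ is symmetric in $a,b$ and in $c,d$, and $\overline{W(a,b,c,d)}=W(Jd,Jc,Jb,Ja)$. It is symmetric in $b,c$ because $\Theta$ takes values in $\mathfrak{sp}(E,\varepsilon)$. Hence the formula $\varepsilon(Ud,a\otimes b\otimes c)=W(a,b,c,d)$ defines a linear map
\[
  U\colon E\to\Sym^3E\qquad\text{with}\qquad UJ=JU.
\]
The Hermitian operator $U^*U$ commutes with $J$, so it has an orthonormal eigenbasis of the form $e_1,Je_1,e_2,Je_2,e_3,Je_3$. Put $u_i=Ue_i$. Then the six tensors $u_i,Ju_i$ are pairwise orthogonal.

The linear map $d\mapsto\overline{Jd}$ carries the basis $e_i,Je_i$ to a basis of $T^{0,1}_pX$. Let $\varphi_i,\psi_i$ be the dual $(0,1)$-forms. For $v\in E$, set $v^\flat=\varepsilon(v,\cdot)$ and $N_v=v^\flat(\cdot)\,v\in\End E$, and let $\alpha\colon\Sym^3E\to E^*\otimes\End E$ be the linear map with $\alpha(v^3)=v^\flat\otimes N_v$. In this notation,
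\[
  \bar\sigma=\sum_{i=1}^3\varphi_i\wedge\psi_i,\qquad
  \Theta=\sum_{i=1}^3\bigl(\alpha(u_i)\wedge\varphi_i+\alpha(Ju_i)\wedge\psi_i\bigr).
\]
Since $\tr\Theta=0$, Newton's identities give
\begin{equation}\label{eq:newton}
  (2\pi)^4(2c_2^2-3c_4)=\tfrac18\bigl((\tr\Theta^2)^2+6\tr\Theta^4\bigr).
\end{equation}

After multiplication by $\bar\sigma$, only the terms of~\eqref{eq:newton} containing $\varphi_i\wedge\psi_i\wedge\varphi_j\wedge\psi_j$ with $i<j$ survive. The coefficient of this monomial is a $(4,0)$-form, given by a universal $4$-linear expression in $(u_i,Ju_i,u_j,Ju_j)$. We compute that expression on four cubes $v_1^3,\dots,v_4^3$. We have
\[
  \tr(N_{v_1}N_{v_2})\tr(N_{v_3}N_{v_4})=x^2,\qquad
  \tr(N_{v_1}N_{v_2}N_{v_3}N_{v_4})=\varepsilon_{12}\varepsilon_{23}\varepsilon_{34}\varepsilon_{41}=-xz .
\]
Summed over the $24$ orderings of the vectors, these become $8(x^2+y^2+z^2)$ and $-8(xy+yz+zx)$. Moving the four $(0,1)$-forms to the right is an even permutation. So the coefficient is
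\[
  \bigl(x^2+y^2+z^2-6(xy+yz+zx)\bigr)\,v_1^\flat\wedge v_2^\flat\wedge v_3^\flat\wedge v_4^\flat .
\]
Moreover $v_1^\flat\wedge\dots\wedge v_4^\flat\wedge\sigma=(x+y+z)\,\sigma^3/6$, as one sees on basis vectors, both sides being alternating. Altogether,
\[
  (2\pi)^4(2c_2^2-3c_4)\wedge\sigma\wedge\bar\sigma
  =\sum_{i<j}[\Phi]_{u_i,u_j}\,\frac{\sigma^3\wedge\bar\sigma^3}{36}.
\]
The form $\sigma^3\wedge\bar\sigma^3$ is a positive volume form, and each of the three coefficients is nonnegative by Proposition~\ref{prop:cubic}.
\end{proof}

For part (ii) we use two formulas of Nieper~\cite[Proposition~10, Theorem~5.2 and Section~5]{Nieper}. There is a positive multiple $\lambda$ of the Beauville--Bogomolov--Fujiki form, and a polynomial $Q$, such that for all $h\in H^2(X,\R)$,
\begin{equation}\label{eq:nieper}
  \int_X\sqrt{\td_X}\,e^h=\bigl(1+\lambda(h)\bigr)^3\int_X\sqrt{\td_X},
  \qquad
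  \int_X\td_X\,e^h=Q(\lambda(h)).
\end{equation}
In terms of the Bernoulli numbers $B_{2k}$ and the Chebyshev polynomials $T_k$,
\[
  Q(t)=\int_X\exp\Bigl(-\sum_{k\ge1}\frac{B_{2k}}{2k}\,\ch_{2k}(X)\,T_k\bigl(1+\tfrac t2\bigr)\Bigr).
\]
As $T_k$ has degree $k$ and the parity of $k$, the polynomial $Q$ is an odd cubic in $t+2$. This symmetry, noted by Debarre~\cite[Proposition~2.1]{Debarre}, is all we need from the last formula.

\begin{proof}[Proof of Theorem~\ref{thm:chern}\textup{(ii)}]
Let $A=R/5760$. The terms of degree six in $h$ in~\eqref{eq:nieper} show that $Q$ has leading coefficient $A$. Also $Q(0)=\chi(\mathcal O_X)=4$. Therefore
\[
  Q(t)=A(t+2)^3+(2-4A)(t+2),\qquad Q'(0)=8A+2 .
\]
The components of $\sqrt{\td_X}$ and $\td_X$ in $H^8$ are $(7c_2^2-4c_4)/5760$ and $(3c_2^2-c_4)/720$. So the terms of degree two in $h$ in~\eqref{eq:nieper} read
\[
  \int_X(7c_2^2-4c_4)h^2=6R\,\lambda(h),\qquad
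  \int_X(3c_2^2-c_4)h^2=(2R+2880)\,\lambda(h).
\]
Seven times the first equation minus thirteen times the second is
\[
  5\int_X(2c_2^2-3c_4)h^2=16\,(R-2340)\,\lambda(h).
\]
Take $h=\sigma+\bar\sigma$. Then $\lambda(h)>0$, and the left side equals $10\int_X(2c_2^2-3c_4)\sigma\bar\sigma$, which is nonnegative by part~(i).
\end{proof}

\section{Summands of the LLV Decomposition}\label{sec:llv}

Here we rewrite Salamon's relation and the bound $R\ge2340$ as conditions on the LLV summands. From now on we suppose that $X$ is an IHS sixfold with
\[
  b:=b_2(X)\ge24 .
\]

We recall the standard facts that we use. The Hodge numbers satisfy $h^{p,q}=h^{q,p}=h^{6-p,q}$, and the algebra $\bigoplus_qH^{0,q}(X)$ is generated by $\bar\sigma$~\cite{Beauville}. The Lie algebra $\so(V)$, with $V=\C^{b+2}$, acts on $H^*(X,\C)$. For a suitable Cartan subalgebra, a vector whose weight in standard coordinates is $(\nu_0,\nu_1,\dots,\nu_{r-1})$, where $r=\lfloor b/2\rfloor+1$, has Hodge type
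\begin{equation}\label{eq:weights}
  (p,q)=(3+\nu_0+\nu_1,\;3+\nu_0-\nu_1).
\end{equation}
The subalgebra $\SH$ generated by $H^2(X,\C)$ is a submodule, and its part of degree $2j$ is $\Sym^jH^2(X,\C)$ for $j\le3$. See~\cite{LL,Verbitsky} and~\cite[Section~2]{GKLR}.

Choose a submodule $N$ with $H^*(X,\C)=\SH\oplus N$. Through~\eqref{eq:weights}, every finite-dimensional module $M$ has Betti numbers $b_j(M)$ and Hodge numbers $h^{p,q}(M)$.

\begin{lemma}\label{lem:summands}
Each irreducible summand $M$ of $N$ is of one of the following kinds.
\begin{enumerate}
  \item[\textup{(a)}] $M$ is trivial and lies in $H^6$.
  \item[\textup{(b)}] $M$ lies in $H^4\oplus H^6\oplus H^8$, and for some $1\le k\le(b+2)/2$,
  \[
    \bigl(\dim M,\;b_4(M),\;h^{3,1}(M)\bigr)
    =\kappa\left(\binom{b+2}{k},\,\binom{b}{k-1},\,\binom{b-2}{k-2}\right),
  \]
  where $\kappa=1$ if $2k<b+2$ and $\kappa=\frac12$ if $2k=b+2$.
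  \item[\textup{(c)}] $M$ lies in odd degrees, and $(b_3(M),b_5(M))$ is $(0,d)$ or $(d,bd)$, where $d=2^{\lfloor(b-1)/2\rfloor}\ge2048$.
\end{enumerate}
\end{lemma}
\begin{proof}
The submodule $\SH$ contains $H^{6,q}=\sigma^3H^{0,q}$ for all $q$, and it contains $H^{10}$ by Hard Lefschetz. By~\eqref{eq:weights}, the highest weight $\nu$ of $M$ satisfies $\nu_0+\nu_1\le2$ and $\nu_0\ne2$. Being dominant, it also satisfies $\nu_0\ge\nu_1\ge\dots\ge|\nu_{r-1}|$.

If the $\nu_i$ are integers, then $\nu_0\le1$. So $M$ is $\Lambda^kV$ with $0\le2k<b+2$, or one of the two halves of $\Lambda^kV$ with $2k=b+2$. The weights of the two halves differ by the sign of the last coordinate, so the halves have equal Hodge numbers. On $V$, the pair $(\nu_0,\nu_1)$ takes each of the values $(\pm1,0)$, $(0,\pm1)$ once and the value $(0,0)$ with multiplicity $b-2$. This gives (a) and (b).

Otherwise all $\nu_i$ are half-integers, $|\nu_i|=\frac12$ for $i\ge1$, and $\nu_0\in\{\frac12,\frac32\}$. If $\nu_0=\frac12$, then $M$ is a spin or half-spin module. Such a module has dimension $2d$, divided equally between degrees $5$ and $7$. If $\nu_0=\frac32$, then $M\oplus S'\simeq V\otimes S$ for spin or half-spin modules $S$ and $S'$. Hence $b_3(M)=d$ and $b_5(M)=(b+1)d-d$.
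\end{proof}

For a module $M$ and a real number $\gamma$, define the additive quantities
\begin{align*}
  \Sal(M)&=b_6(M)-6b_4(M)+16b_3(M),\\
  \rho(M)&=2b_4(M)-23h^{3,1}(M)+\tfrac12\bigl(37b_3(M)-b_5(M)\bigr),\\
  \delta_\gamma(M)&=\gamma\Sal(M)-\rho(M).
\end{align*}

\begin{lemma}\label{lem:total}
We have $\Sal(N)<0$, and $\delta_\gamma(N)<862$ for every $\gamma\ge\frac14$.
\end{lemma}
\begin{proof}
Let $\chi^p=\chi(X,\Omega_X^p)$, and let $e=\int_Xc_6$ be the Euler number. With $\chi^0=4$, the Hirzebruch--Riemann--Roch theorem gives (see~\cite[Section~5]{SawonTop})
\begin{gather*}
  \int_Xc_2^3=29088-184\chi^1-8\chi^2,\qquad
  \int_Xc_2c_4=5472-208\chi^1-8\chi^2,\\
  e=144-16\chi^1+4\chi^2 .
\end{gather*}
The top component of $\sqrt{\td_X}$ is $(31c_2^3-44c_2c_4+16c_6)/967680$. Consequently,
\[
  R=3948+19\chi^1+\chi^2=3912+23\chi^1+\tfrac14e .
\]
The Hodge symmetries give $\chi^1=4-2b+b_3-h^{3,1}$, and~\eqref{eq:salamon} gives $e=72+32b+8b_4-18b_3-2b_5$. We thus have
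\[
  R=4022-38b+\rho\bigl(H^*(X,\C)\bigr),\qquad \Sal\bigl(H^*(X,\C)\bigr)=30b+70 .
\]
The module $\SH$ has no odd part, and $b_4(\SH)=\binom{b+1}2$, $b_6(\SH)=\binom{b+2}3$, $h^{3,1}(\SH)=b-2$. Subtracting its contribution and writing $b=24+t$ with $t\ge0$, we obtain
\[
  \Sal(N)=-\tfrac16\bigl(60+812t+57t^2+t^3\bigr)<0,\qquad
  \rho(N)=R-3204+12t-t^2 .
\]
For $\gamma\ge\frac14$, Theorem~\ref{thm:chern}(ii) now yields
\[
  \delta_\gamma(N)\le\delta_{1/4}(N)=3201.5-R-\tfrac1{24}\bigl(1100t+33t^2+t^3\bigr)\le861.5 .\qedhere
\]
\end{proof}

\section{Exclusion of \texorpdfstring{$b_2\ge24$}{b2 >= 24}}\label{sec:exclusion}

We keep the assumption $b\ge24$, and show that a single summand of $N$ already exceeds the bound of Lemma~\ref{lem:total}.

\begin{lemma}\label{lem:single}
Let $M$ be an irreducible summand of $N$.
\begin{enumerate}
  \item[\textup{(i)}] If $M$ is odd, then $\delta_{1/2}(M)\ge1024$.
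  \item[\textup{(ii)}] If $M$ is even, then $\delta_{1/2}(M)>0$ and $\delta_{1/4}(M)>0$.
  \item[\textup{(iii)}] If $M$ is even and $\Sal(M)<0$, then $\delta_{1/4}(M)>866$.
\end{enumerate}
\end{lemma}
\begin{proof}
We go through the cases of Lemma~\ref{lem:summands}. In case (c), $\delta_{1/2}(M)=\frac12\bigl(b_5(M)-21b_3(M)\bigr)\ge d/2$, which proves (i). In case (a), $\Sal(M)=1$ and $\rho(M)=0$.

In case (b), put
\[
  D=\frac{\dim M}{b_4(M)}=\frac{(b+1)(b+2)}{k(b+2-k)}\ge\frac{4(b+1)}{b+2}>\frac{96}{25}.
\]
Then $\Sal(M)=(D-8)\,b_4(M)$. Using $b\ge24$ and $\frac{25}{24}D-4>0$, we find
\begin{align*}
  D\,\frac{h^{3,1}(M)}{b_4(M)}=D\,\frac{(k-1)(b+1-k)}{b(b-1)}
  &=1-\frac1{b-1}\Bigl(D-4+\frac{D-2}{b}\Bigr)\\
  &\ge1-\frac1{23}\Bigl(\frac{25}{24}D-4\Bigr).
\end{align*}
This gives an estimate in which $b$ and $k$ enter only through $D$:
\begin{equation}\label{eq:uniform}
  \frac{\delta_\gamma(M)}{b_4(M)}\ge\gamma(D-8)+\frac{27}{D}-\frac{73}{24}.
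\end{equation}
By AM--GM, the right side is at least $\sqrt{54}-\frac{169}{24}>0$ for $\gamma=\frac12$, and at least $\sqrt{27}-\frac{121}{24}>0$ for $\gamma=\frac14$. This proves (ii).

Suppose that $\Sal(M)<0$, that is, $D<8$. Then $k\ge4$, since $k\le3$ gives $D>(b+2)/3>8$. For $\gamma=\frac14$, the right side of~\eqref{eq:uniform} decreases on $0<D\le8$ and equals $\frac13$ at $D=8$. Thus $\delta_{1/4}(M)>\frac13b_4(M)$. If $k\ge5$ or $b\ge26$, then
\[
  b_4(M)\ge\min\left\{\frac12\binom{24}4,\binom{26}3\right\}=2600,
\]
and (iii) follows. Otherwise $k=4$ and $b\in\{24,25\}$. The triple in Lemma~\ref{lem:summands}(b) is then $(14950,2024,231)$ or $(17550,2300,253)$, and
\[
  \delta_{1/4}(M)=\tfrac14\dim M-4b_4(M)+23h^{3,1}(M)
\]
equals $954.5$ or $1006.5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The classes of $\sigma$, $\bar\sigma$ and a K\"ahler form are linearly independent, so $b_2(X)\ge3$. The Hilbert scheme of three points on a K3 surface is an IHS sixfold with $b_2=23$~\cite{Beauville}.

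Suppose that $b_2(X)\ge24$. If $N$ had an odd summand, parts (i) and (ii) of Lemma~\ref{lem:single} would give $\delta_{1/2}(N)\ge1024$, contrary to Lemma~\ref{lem:total}. So all summands of $N$ are even. Since $\Sal(N)<0$, one of them has $\Sal(M)<0$. Parts (ii) and (iii) of Lemma~\ref{lem:single} then give $\delta_{1/4}(N)>866$, again contrary to Lemma~\ref{lem:total}. Hence $b_2(X)\le23$.
\end{proof}

\end{document}
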